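# Delay-induced multiphoton dark states from two distant excited ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two excited atoms coupled through a waveguide with delay can decay into a dark state, but they do so with modest probability and retain only one excitation. We replace each atom by a fully excited cluster of $n$ atoms and find the long-time state of the full quantum dynamics for $n\to\infty$. The delay $\tau$ is long compared with the superradiant burst, $n\gamma\tau\gg\ln n$, and $\gamma\tau$ is bounded, with $\gamma$ the single-atom decay rate. We prove that the trapped photon number is Poissonian with mean $\pi^2\sin^2(\varphi/2)/(\gamma\tau)$, where $\varphi$ is a uniformly random phase. For $\gamma\tau\to0$ a dark state forms with probability tending to one, and the number of photons it holds diverges. The mechanism is a quantum pulse-area theorem that remains valid for infinite times.

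## I. Introduction

Retardation changes where collective decay ends. Without delay, inverted atoms at Bragg spacing along a waveguide follow the Dicke cascade to the ground state [1,2]. With delay, part of the excitation can remain in a bound state in the continuum (BIC), shared by the atoms and the field between them.

Alvarez-Giron *et al.* [3] described this "subfluorescence" for two excited atoms. They reported a maximal BIC probability of $0.282$, at $\gamma\tau\approx0.895$, and argued that two photons can be trapped. Trapping also appears in simulations of three atoms [4], two pairs of atoms [5], and chains of up to eight atoms [6]. Reference [5] shows that the two-atom formulas of Ref. [3] are approximate. An exact solution is known for two adjacent emitters on a coupled-cavity array [7]. A BIC can also be excited by incident photons [8], with nearly unit probability if the wave packet is optimized [9].

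Recently, Giovine-López *et al.* [10] classified the BICs of a delayed Bragg chain and showed that they hold at most half as many excitations as there are atoms. They also computed the probability that *all* excitations of an atomic state stay trapped. At half filling it is exponentially suppressed for long chains. The fully inverted state is orthogonal to every BIC, so its fate is decided by the nonlinear decay. To our knowledge this problem has no analytical solution for many atoms.

Here we solve it for two large clusters. We obtain the whole distribution of the trapped excitation number and show that subfluorescence can be both nearly certain and multiphotonic.

We build on two established ideas. One is the description of a superradiant burst as a classical pulse with random phase and timing [2,11,12]. The other is the conservation of pulse area in semiclassical optics [13], which has also been studied for emitters in a cavity [14]. Neither settles the problem, because the two pulses are reflected indefinitely, eventually overlap, and can leave only a few photons behind. Our main technical result controls the quantum dynamics throughout this process.

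## II. Theoretical model

Two pointlike clusters, $j=1,2$, each contain $n$ two-level atoms of frequency $\omega_0$. They are separated by a propagation time $\tau$ with $\omega_0\tau\in\pi\mathbb Z$. Each atom decays at rate $\gamma$ into a lossless waveguide with linear dispersion and flat coupling. Let $J_j$ be the collective lowering operator of cluster $j$, and $K_j$ its number of excited atoms. Absorbing the sign $e^{i\omega_0\tau}$ into $J_2$, the rotating-wave Hamiltonian in the interaction picture is

$$
H(t)=i\hbar\sqrt{\gamma/2}\,\Big\{J_1\big[a_R^\dagger(t)+a_L^\dagger(t-\tau)\big]+J_2\big[a_R^\dagger(t-\tau)+a_L^\dagger(t)\big]\Big\}+\text{H.c.},\tag{1}
$$

with $[a_\mu(t),a^\dagger_\nu(t')]=\delta_{\mu\nu}\delta(t-t')$. Initially all atoms are excited and the field is in vacuum. The case $n=1$ is the system of Ref. [3].

From now on $t$ is measured in units of $2/(n\gamma)$. We define

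$$
\ell=\frac{n\gamma\tau}{2},\qquad h=\frac4n,\qquad s_j=\frac{2J_j}{n},\qquad q_j=\frac{2K_j}{n},\qquad Z_j=1-q_j .\tag{2}
$$

Thus $\ell$ is the delay and $h\ell=2\gamma\tau$. We write $\bar\jmath$ for the other cluster and set $\eta_1=1$, $\eta_2=-1$.

Four fields meet at cluster $j$. The field $\xi_j$ enters from outside, $o_j$ leaves to the outside, $x_j$ is sent toward the other cluster, and $y_j$ arrives from it. Each is normalized so that its integrated intensity equals $h$ times a photon number. The exact Heisenberg equations are (Appendix A)

$$
x_j=\xi_j+s_j,\qquad o_j=y_j+s_j,\qquad y_j(t)=x_{\bar\jmath}(t-\ell),\tag{3}
$$

$$
\dot s_j=-Z_j(o_j+\xi_j),\qquad \dot q_j=-\tfrac12 s_j^\dagger(o_j+\xi_j)+\text{H.c.}\tag{4}
$$

The *interior* consists of the atoms and the waveguide segment between them. It contains $\mathcal N/h$ excitations, where

$$
\mathcal N(t)=\sum_j\Big[2q_j(t)+\int_{t-\ell}^{t}x_j^\dagger x_j\,dt'\Big],\qquad 
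\dot{\mathcal N}=\sum_j\big(\xi_j^\dagger\xi_j-o_j^\dagger o_j\big).\tag{5}
$$

With vacuum input this number can only decrease. Its distribution therefore has a limit $P_M$ as $t\to\infty$, the probability that $M$ excitations never leave.

## III. System dynamics

Each cluster keeps its spin $n/2$. For $0\le M\le n$ there is exactly one atomic state $|\chi_M\rangle$ with $M$ excitations and $(s_1+s_2)|\chi_M\rangle=0$. For $M>n$ there is none. Dressing these states with photons gives

$$
|D_M\rangle\propto\exp\Big(\frac1h\sum_j s_j\int_{t-\ell}^t x_j^\dagger\,dt'\Big)|\chi_M\rangle|0\rangle ,\tag{6}
$$

the two-cluster counterparts of the BICs of Ref. [10].

**Proposition 1.** *For every $n$ and every $\tau>0$, the states $|D_M\rangle$ are stationary, and the interior state converges to $\sum_{M=0}^nP_M|D_M\rangle\langle D_M|$.*

The proof is in Appendix D. In particular, two single atoms cannot permanently trap two photons, in agreement with Ref. [10]. A multiphoton BIC requires $n\ge2$. Our main result determines the weights for large $n$.

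**Theorem.** *Let $n\to\infty$ with $n\gamma\tau/\ln n\to\infty$ and $\gamma\tau\to g\in[0,\infty)$. The limit $t\to\infty$ is taken first.*

*(a) If $g>0$, then for every $M$*

$$
P_M\to\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-\mu(\varphi)}\frac{\mu(\varphi)^M}{M!},\qquad \mu(\varphi)=\frac{\pi^2}{g}\sin^2\frac\varphi2 .\tag{7}
$$

*In particular, the probability of ending in a BIC is*

$$
1-P_0\to1-e^{-\pi^2/2g}\,I_0\!\left(\frac{\pi^2}{2g}\right),\tag{8}
$$

*where $I_0$ is the modified Bessel function.*

*(b) If $g=0$, then $1-P_0\to1$, and $\gamma\tau M$ converges in distribution to $\pi^2\sin^2(\varphi/2)$:*

$$
\operatorname{Prob}(\gamma\tau M\le u)\to\frac2\pi\arcsin\frac{\sqrt u}{\pi},\qquad 0\le u\le\pi^2 .\tag{9}
$$

The distribution (7) has mean $\pi^2/(2g)$. At the delay $g=0.895$ singled out in Ref. [3], Eq. (8) gives $0.83$, and the mean is $5.5$ photons. At $g=0.1$ these values are $0.94$ and $49$. For small $g$ the failure probability behaves as $\sqrt{g/\pi^3}$.

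Shortening the delay thus *increases* the trapping, although nothing is trapped at $\tau=0$. The theorem allows $\gamma\tau=\omega_n\ln n/n$ with $\omega_n$ diverging arbitrarily slowly. The trapped number is then of order $n/(\omega_n\ln n)$.

## IV. Field dynamics

The law follows from the behavior of the area operator

$$
\mathcal A(t)=\sum_j\eta_j\Big[s_j(t)+\int_{t-\ell}^t x_j\,dt'\Big].\tag{10}
$$

All state vectors $\Phi$ below have no photons incoming from outside. They may be unnormalized, and entangled with light that has already left. Equations (3) and (4) give

$$
\frac{d}{dt}\mathcal A\Phi=(q_1o_1-q_2o_2)\Phi .\tag{11}
$$

The area therefore changes only when light escapes past a cluster that is still excited.

Each cluster first emits a pulse of area $\pi$, with a random phase $\varphi_j$. Afterwards the clusters act as saturable mirrors. Each reflection removes energy from the pulses but preserves their areas. The light finally settles into a standing wave of area

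$$
\alpha=\pi\big(e^{i\varphi_1}-e^{i\varphi_2}\big).\tag{12}
$$

A fixed area spread over a length proportional to $\tau$ contains a photon number proportional to $1/\tau$.

To make this precise, let $v_j(t)=s_j(t)\Phi$, and let $v_j(t')=x_j(t')\Phi$ for the field already in the segment. The two definitions agree where both apply, because $\xi_j\Phi=0$. We use the energy $e(t)=\langle\Phi,\mathcal N(t)\Phi\rangle$ and the unsigned area

$$
\Lambda(t)=\sup_{\|\chi\|=1}\sum_j\Big[|\langle\chi,v_j(t)\rangle|+\int_{t-\ell}^t|\langle\chi,v_j(t')\rangle|\,dt'\Big].\tag{13}
$$

The letters $C$ and $c$ denote positive constants independent of $n$ and $\ell$.

**Proposition 2 (first reflections).** *Let $\ell/\ln n\to\infty$, and fix $\varepsilon,e_0>0$. A measurement on the escaped light defines independent uniform phases $\varphi_1,\varphi_2$ with the following property. There is an integer $k$, independent of $n$, such that with probability tending to one the conditional state at time $(k+1)\ell$ is within $\varepsilon$ in norm of a vector $\Psi'$ satisfying*

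$$
\|\Psi'\|\le1,\qquad\Lambda\le7,\qquad e\le e_0,\qquad\|(\mathcal A-\alpha)\Psi'\|\le\varepsilon .\tag{14}
$$

The measurement is only a device for decomposing the state. It does not change $P_M$.

**Proposition 3 (quantum area theorem).** *For every $0<\varepsilon<1$ and $G<\infty$ there are $e_0>0$ and $\ell_0$ with the following property. Suppose $\ell\ge\ell_0$, $\gamma\tau\le G$, $|\alpha|\le2\pi$, and $\Psi'$ satisfies (14). Then there is a vector $\Phi$ with $\|\Phi\|\le1$ and $\|\Phi-\Psi'\|\le\varepsilon$ such that, along a sequence of times $t\to\infty$,*

$$
\limsup\sum_j\int_{t-\ell}^t\Big\|\Big(x_j-\frac{\eta_j\alpha}{2(1+\ell)}\Big)\Phi\Big\|^2dt'\le\frac{2\varepsilon^2}{\ell},\qquad 
\limsup\,\langle\Phi,q_j\Phi\rangle\le\frac{C}{\ell^2}.\tag{15}
$$

These are proved in Appendices B and C.

*Proof of the Theorem.* Fix $\varepsilon$, take $e_0$ from Proposition 3, and apply Proposition 2. Define the standing-wave mode and its amplitude by

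$$
b=\frac1{\sqrt{2\ell h}}\int_{t-\ell}^t(x_1-x_2)\,dt',\qquad\beta=\frac{\ell}{1+\ell}\,\frac{\alpha}{2\sqrt{\gamma\tau}} .
$$

Divide Eq. (15) by $h=2\gamma\tau/\ell$. After displacing $b$ by $\beta$, the mean photon number in the segment is at most $\varepsilon^2/(\gamma\tau)$. The mean number of excited atoms is at most $C/(\ell\gamma\tau)$.

Suppose $g>0$. Then the part of $\Phi$ that is orthogonal to "atoms in the ground state, segment in the coherent state $|\beta\rangle$" has squared norm at most $\varepsilon^2/g+o(1)$. The true conditional state is within $2\varepsilon$ of $\Phi$. Also $|\beta|^2=\mu(\varphi_1-\varphi_2)+o(1)$. Averaging over the phases and letting $\varepsilon\to0$ gives Eq. (7). Setting $M=0$ gives Eq. (8).

Suppose $g=0$, and let $N_f$ be the photon number in the segment. Cauchy–Schwarz gives $|\langle b\rangle|\le\langle\sqrt{N_f+1}\rangle$, so

$$
\big\|\big(\sqrt{N_f+1}-|\beta|\big)\Phi\big\|^2\le1+\langle N_f\rangle-2\operatorname{Re}\big(\bar\beta\langle b\rangle\big)+|\beta|^2\|\Phi\|^2 .
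$$

The right side is one plus the displaced photon number. After multiplication by $\gamma\tau$ it is at most $\gamma\tau+\varepsilon^2$. The atoms contribute $O(1/\ell)$ to the mean of $\gamma\tau M$. Letting $\varepsilon\to0$, we find that $\gamma\tau M$ has the limiting law of $|\alpha|^2/4$, which is Eq. (9). This law has no weight at zero, so $P_0\to0$. ∎

## V. Summary and Outlook

Two inverted clusters can prepare a multiphoton BIC by spontaneous emission alone, with probability arbitrarily close to one. The limiting photon statistics depend only on $\gamma\tau$, because the area of a Dicke pulse is $\pi$ for any large $n$. Counting the escaped photons reveals $M$ and, by Proposition 1, heralds the pure state $|D_M\rangle$.

The improvement over Ref. [3] concerns the probability and the photon content of the dark state. It does not concern atomic concurrence: for $g>0$ the unheralded limit is a mixture of coherent field states. Our result is asymptotic in $n$, and we have not optimized its rate of convergence. We have also neglected loss and delays within a cluster. Loss matters in practice, since the final relaxation takes of order $\ell^2$ transits. The crossover $n\gamma\tau\lesssim\ln n$, where light from one cluster can seed the burst of the other, remains open.

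## Appendix A: Equations of motion

During any interval shorter than the delay, the two inputs of a cluster act as free fields. Each cluster is then an ordinary input–output system [15], coupled to each channel through $L=\sqrt{\gamma/2}\,J$. In unscaled time, $a_{\rm out}=a_{\rm in}+L$, and an atomic operator $O$ obeys

$$
\dot O=\sum_{\rm channels}\Big\{[L^\dagger,O]\big(a_{\rm in}+\tfrac12L\big)+\big(a_{\rm in}^\dagger+\tfrac12L^\dagger\big)[O,L]\Big\}.
$$

Use $[J^\dagger,J]=-nZ$ and $[K,J]=-J$, rescale time, and multiply the fields by $(2/\sqrt n)(n\gamma/2)^{-1/2}$. This gives Eqs. (3) and (4), from which Eq. (5) follows.

On spin $n/2$ we have $s^\dagger s=q(2-q+h/2)$ with $q\in\{0,h/2,\dots,2\}$. Hence

$$
s^\dagger s+Z^2=1+\tfrac12hq,\qquad s^\dagger s\le2q,\qquad s^\dagger s\ge q\ \text{ if } q\le1 .\tag{A1}
$$

Applying the equations to $\Phi$ gives $o_j\Phi=v_j(t)+v_{\bar\jmath}(t-\ell)$ and

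$$
\dot v_j=-Z_jo_j\Phi=-v_j(t)-v_{\bar\jmath}(t-\ell)+r_j,\qquad r_j=q_jo_j\Phi,\qquad\|\dot v_j\|\le\|o_j\Phi\| .\tag{A2}
$$

For an interval $I$, put $\Delta_j(I)=\int_I\|o_j\Phi\|^2dt$ and $\Delta=\Delta_1+\Delta_2$. By Eq. (5), the energy $e$ decreases by exactly $\Delta(I)$ over $I$.

## Appendix B: The burst and the first reflections

### 1. Reference pulses

Set $S_0(t)=\operatorname{sech}t$. For $k\ge1$ define

$$
\dot\theta_k=S_{k-1}-\sin\theta_k,\qquad\theta_k(-\infty)=0,\qquad S_k=\sin\theta_k .
$$

The solution is the monotone limit of solutions started from zero at earlier and earlier times. Since $0\le S_{k-1}\le1$, we have $0\le\theta_k\le\pi/2$. Therefore $\dot\theta_k\le S_{k-1}-2\theta_k/\pi$, and induction gives $\theta_k\le C_ke^{-|t|/2}$. Integrating the equation and its square gives

$$
\int S_k=\pi,\qquad\int S_{k-1}^2-\int S_k^2=\int\dot\theta_k^2\ge\int\dot S_k^2 .
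$$

Thus $\int\dot S_k^2\to0$. Poincaré's inequality on intervals of any length $w$ gives $\int S_k^2\le\pi^2/w+w^2\int\dot S_k^2$. Hence $\int S_k^2\to0$.

A pulse with phase $\varphi$ and center $T$ visits the two clusters alternately. During $[k\ell,(k+1)\ell)$ we assign to the visited cluster the Bloch vector

$$
\sigma=(-1)^ke^{i\varphi}S_k(t-k\ell-T),\qquad z=\cos\theta_k(t-k\ell-T).
$$

For $k=0$ we instead set $z=\tanh(t-T)$. Then $|\sigma|^2+z^2=1$ and

$$
\dot\sigma=-z(\sigma+\sigma_{\rm in}),\qquad\dot z=\operatorname{Re}\big[\bar\sigma(\sigma+\sigma_{\rm in})\big].
$$

Here $\sigma_{\rm in}$ is the delayed pulse from the other cluster, and it vanishes for $k=0$. Each cluster hosts exactly one of the two pulses in each interval.

### 2. Error growth

We count deviations from the reference, as in mean-field counting methods [16]. For one cluster in a normalized state $\Psi$, define

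$$
\delta s=(s-\sigma)\Psi,\qquad\delta Z=(Z-z)\Psi,\qquad\delta y=(y-\sigma_{\rm in})\Psi,
$$

$$
F=\|\delta s\|^2+\|\delta Z\|^2,\qquad U=2+h-2\operatorname{Re}\big(\bar\sigma\langle s\rangle\big)-2z\langle Z\rangle .
$$

Equation (A1) gives $F\le U\le F+h$. Differentiating with Eq. (4), we obtain

$$
\dot U=-2\operatorname{Re}\langle z\,\delta s-\sigma\,\delta Z,\ \delta s+\delta y\rangle .
$$

When $\delta y=0$, this implies

$$
\dot U\le(2|z|+|\sigma|)\,U .\tag{B1}
$$

When $z\ge0$, write $z=1-(1-z)$ and use the two relations

$$
-2\operatorname{Re}\langle\delta s,\delta s+\delta y\rangle=\|\delta y\|^2-\|\delta s\|^2-\|\delta s+\delta y\|^2,
$$

$$
\|(1-z)\delta s+\sigma\,\delta Z\|^2\le2(1-z)F\le2|\sigma|^2U .
$$

Together with Young's inequality they give

$$
\dot U+\|\delta s\|^2\le\|\delta y\|^2+2|\sigma|^2U .\tag{B2}
$$

Since $\int|\sigma|^2\le2$ on each interval, the Gronwall factor in (B2) is at most $e^4$, whatever the value of $\ell$.

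### 3. The burst

For $t<\ell$ the clusters undergo independent Dicke cascades. Consider one of them, with initial state $\Psi_0$. The number $X=n-K$ is a birth process with rate $2(X+1)(n-X)/n$. Comparison with the linear birth process gives $\langle(X+1)^p\rangle\le p!\,e^{2pt}$.

The vector $v=s\Psi_0$ obeys $\dot v=v-(1+Z)v$. Moreover,

$$
\|(1+Z)v\|^2\le16\langle(X+1)^3\rangle/n^3 .
$$

Up to the time $t_1=\frac13\ln n$ we therefore have $v(t)=e^tv(0)+O(n^{-1/2})$, with $\|v(0)\|=2/\sqrt n$.

We measure by heterodyne detection the normal operator

$$
\zeta=\sqrt2\Big[\frac1\kappa\int_0^{t_1}e^to(t)\,dt+\sqrt h\,a_0^\dagger\Big],\qquad\kappa^2=\frac{e^{2t_1}-1}{2},
$$

where $a_0$ is an auxiliary vacuum mode. This operator commutes with the interior at all later times. Since $o\Psi_0=v$, the estimate above gives

$$
\|(s(t_1)-\zeta)\Psi_0\|\le Cn^{-1/2}.\tag{B3}
$$

The two phases $\varphi_j=\arg\zeta_j$ are independent, and uniform by phase symmetry.

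We claim that the event $\Omega=\{n^{-1/5}\le|\zeta_j|\le n^{-1/7},\ j=1,2\}$ has probability tending to one. The upper bound follows from $\langle|\zeta|^2\rangle\le Cn^{-1/3}$.

For the lower bound, note that the time for $X$ to reach $n^{5/8}$ is a sum of independent exponential variables. Its mean is $\frac5{16}\ln n+O(1)$ and its variance is bounded. Also $\langle X(t_1)\rangle\le n^{2/3}$. So $n^{5/8}\le X(t_1)\le n/2$ with probability tending to one, and in that range $s^\dagger s\ge2n^{-3/8}$. By (B3), the event $|\zeta|<n^{-1/5}$ contributes at most $4n^{-2/5}$ to $\langle s^\dagger s\rangle$. Its probability within that range is therefore at most $2n^{-1/40}$. This proves the claim.

Now condition on an outcome in $\Omega$, and call the conditional state $\Psi$. Choose $T>t_1$ so that $\sigma(t_1)=\zeta$. Then $T\le\ln n$ for large $n$. Let $\mathbb E_\Omega$ denote the average over outcomes, restricted to $\Omega$. We have (B3), $\langle(1+Z)^2\rangle\le Cn^{-2/3}$, and $1+z(t_1)\le|\zeta|^2$. These give $\mathbb E_\Omega U(t_1)\le Cn^{-4/7}$.

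On $[t_1,T]$, Eq. (B1) increases $U$ by at most a factor $e^{\pi/2}|\zeta|^{-2}\le Cn^{2/5}$. After $T$ we use (B2). The field emitted before $t_1$ has mean energy $O(n^{-1/3})$, and the reference pulse has energy at most $n^{-2/7}$ there. Because $n^{-4/7+2/5}\ln n=O(n^{-1/6})$, we obtain

$$
\mathbb E_\Omega\sum_j\Big[U_j\big((k+1)\ell^-\big)+\int_{k\ell}^{(k+1)\ell}\|(x_j-\sigma_j)\Psi\|^2dt\Big]\le C_kn^{-1/6}\tag{B4}
$$

for $k=0$.

### 4. Reflections

At the boundary between two intervals, the old and new reference vectors both lie in exponential tails. Their squared difference is at most $C_kn^{-1/3}$. The output error of one interval is the input error $\int\|\delta y\|^2$ of the next. Equation (B2) therefore proves (B4) for every fixed $k$ by induction.

Next we show that the light is concentrated near the start of each interval. With vacuum input, the time a cluster needs to reach its ground state has mean at most

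$$
\sum_{K=1}^n\frac{n}{2K(n-K+1)}\le1+\ln n
$$

and bounded variance, whatever its initial state. Once there, it emits nothing. Thus, with probability tending to one, a cluster stops emitting within $2\ln n$ after its input ends.

By induction, at time $(k+1)\ell$ the following holds with probability tending to one. Both clusters are in the ground state, and the segment contains only photons emitted during the first $L_k=2(k+1)\ln n$ of the last interval. At each step of the induction, projecting onto this event changes the state by $o(1)$ in norm. Note that $L_k<\ell$ for large $n$.

Let $\Psi'$ be the projection of $\Psi$ onto this event at time $(k+1)\ell$. The projector commutes with $x_j$ on the occupied part of the segment. By Markov's inequality, with probability tending to one we have $\|\Psi'-\Psi\|=o(1)$ and

$$
\sum_j\int_{k\ell}^{k\ell+L_k}\|(x_j-\sigma_j)\Psi'\|^2dt\le n^{-1/7}.
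$$

On the rest of the segment $x_j\Psi'=0$, and $s_j\Psi'=0$. By Cauchy–Schwarz, the error in any area is at most $(2L_kn^{-1/7})^{1/2}\to0$. The omitted tails of $S_k$ also vanish, since $T\to\infty$ and $L_k-T\to\infty$.

Each reflection reverses both the sign of a pulse and the factor $\eta_j$ in Eq. (10). Consequently,

$$
\|(\mathcal A-\alpha)\Psi'\|\to0,\qquad\Lambda\le2\pi+o(1),\qquad e\le2\int S_k^2+o(1).
$$

Choosing $k$ with $2\int S_k^2<e_0$ proves Proposition 2. ∎

## Appendix C: Conservation of area at late times

### 1. The saturation term

Let $\Pi_m$ project onto $\mathcal N\le m$ at some time $t_0$, with $m\le2$. Suppose $\Phi=\Pi_m\Phi$. We claim that for any later interval $I$ of length at most $\ell$, and any vector $\chi$,

$$
\|r_j\|\le\frac m2\|o_j\Phi\|,\qquad\int_I|\langle\chi,r_j\rangle|\,dt\le\sqrt2\,m\,\|\chi\|\,\Delta_j(I)^{1/2}.\tag{C1}
$$

The important feature of the second bound is that it contains no factor $|I|^{1/2}$.

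To prove it, let $R=\mathcal N(t_0)+\sum_j\int_{t_0}^\infty\xi_j^\dagger\xi_j$. By Eq. (5), for every $t\ge t_0$,

$$
R=\mathcal N(t)+\sum_j\Big[\int_{t_0}^to_j^\dagger o_j+\int_t^\infty\xi_j^\dagger\xi_j\Big],
$$

which is a sum of commuting nonnegative terms. The subspace $R\le m$ contains $o_j(t)\Phi$ and is invariant under $q_j(t)$. On it $q_j\le m/2$, which gives the first bound.

For the second bound we may replace $\chi$ by its projection onto this subspace. Then $\int_I\|x_j\chi\|^2$ and $\int_I\|\xi_j\chi\|^2$ are both at most $m\|\chi\|^2$. Using (A1) and $s_j=x_j-\xi_j$,

$$
\int_I\|q_j\chi\|^2dt\le\frac m2\int_I\|s_j\chi\|^2dt\le2m^2\|\chi\|^2 .
$$

Cauchy–Schwarz applied to $\langle q_j\chi,o_j\Phi\rangle$ proves (C1).

Equation (A2) implies

$$
\frac d{dt}|\langle\chi,v_j\rangle|\le-|\langle\chi,v_j\rangle|+|\langle\chi,v_{\bar\jmath}(t-\ell)\rangle|+|\langle\chi,r_j\rangle| .
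$$

In the derivative of the sum in Eq. (13), everything except the last term cancels. Combining this with Eq. (11) and (C1), we find that over $I$

$$
\text{increase of }\Lambda\le2m\sqrt{\Delta(I)},\qquad\|\text{change of }\mathcal A\Phi\|\le2m\sqrt{\Delta(I)} .\tag{C2}
$$

### 2. Energy loss

We next derive an inequality of Nash type [17]. Divide $[t,t+\ell]$, with $t\ge t_0$, into equal subintervals $I$ of length $w\ge4$. Write $\Lambda=\Lambda(t+\ell)$ and $\Delta=\Delta([t,t+\ell])$.

For any choice of signs, $\|\sum_{j,I}\pm\int_Iv_j\|\le\Lambda$. Averaging the square over independent random signs gives $\sum_{j,I}\|\int_Iv_j\|^2\le\Lambda^2$. Poincaré's inequality and (A2) then yield

$$
\sum_j\int_t^{t+\ell}\|v_j\|^2\le\frac{\Lambda^2}{w}+w^2\Delta,\qquad\sum_j\|v_j(t+\ell)\|^2\le\frac{2\Lambda^2}{w^2}+2w\Delta .
$$

Since $\langle q_j\rangle\le\|v_j\|^2$ by (A1), we conclude that

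$$
e(t+\ell)\le\frac{2\Lambda^2}{w}+2w^2\Delta .\tag{C3}
$$

### 3. Spreading of the pulses

Fix a large $W$, depending only on $\varepsilon$, and set $e_0=128/W$. For $\ell\ge W$, choose $w_0\in[W,2W)$ so that the sequence $w_p=2^pw_0$ reaches $w_{p_*}=\ell$. Put $m_p=w_p^{-3/4}$.

We proceed in stages $p=0,\dots,p_*$, starting from $\Psi'$. Stage $p$ begins with $e\le256/w_p$, which holds for $p=0$. At its start we replace the current vector $\Phi$ by $\Pi_{m_p}\Phi$.

This projection changes $\Phi$ by at most $(e/m_p)^{1/2}\le16w_p^{-1/8}$ in norm. It does not increase $e$. It also replaces $v_j$ by $\Pi_{m_p-h}v_j$, so it does not increase $\Lambda$. Finally,

$$
(\mathcal A-\alpha)\Pi_m\Phi=\Pi_{m-h}(\mathcal A-\alpha)\Phi-\alpha(\Pi_m-\Pi_{m-h})\Phi .
$$

For large $\ell$ we have $m_p\ge\ell^{-3/4}\ge4G/\ell\ge2h$. The last term therefore has norm at most $2\pi(2e/m_p)^{1/2}\le Cw_p^{-1/8}$.

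For $p<p_*$, we then evolve for $\lceil8w_{p+1}^2\rceil\le36w_p^2$ intervals of length $\ell$. Their losses sum to at most $256/w_p$, so $\sum\sqrt\Delta\le96\sqrt{w_p}$. By (C2), the increase of $\Lambda$ and the change of $\mathcal A\Phi$ are at most $192\,w_p^{-1/4}$. These bounds form a geometric series in $p$. For large $W$, it follows that $\Lambda\le8$ throughout.

Suppose the stage ended with $e>256/w_{p+1}$. Then (C3), with $w=w_{p+1}$, would give $\Delta>64/w_{p+1}^3$ on every interval. The total loss would exceed $512/w_{p+1}=256/w_p$, which is impossible. The next stage can therefore begin.

After the projection that starts stage $p_*$, we have

$$
m=\ell^{-3/4},\quad e\le\frac{256}\ell,\quad\|\Phi-\Psi'\|\le CW^{-1/8},\quad\|(\mathcal A-\alpha)\Phi\|\le\varepsilon+CW^{-1/8}.\tag{C4}
$$

No further projection is made.

### 4. Distance from a standing wave

This subsection holds for any $\Phi$, without projections. For a fixed vector $f$, let $u_j=v_j-\eta_jf$ and

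$$
Q_f(t)=\sum_j\Big[\|u_j(t)\|^2+\int_{t-\ell}^t\|u_j\|^2dt'\Big].
$$

Let $D(t)=\min_fQ_f(t)$. Completing the square gives

$$
Q_f(t)=D(t)+2(1+\ell)\|f-f_t\|^2,\qquad f_t=\frac{\mathcal A(t)\Phi}{2(1+\ell)} .\tag{C5}
$$

The $u_j$ obey the same delay equation as the $v_j$, and $o_j\Phi=u_j(t)+u_{\bar\jmath}(t-\ell)$. Hence

$$
\dot Q_f=\sum_j\big[-\|o_j\Phi\|^2+2\operatorname{Re}\langle u_j,r_j\rangle\big].\tag{C6}
$$

Now let $\ell\ge1$ and $\Delta=\Delta([t,t+2\ell])$. On this interval $v_j$ stays within $\sqrt{2\ell\Delta}$ of $v_j(t)$. At some time $t'$ in its second half, $\|v_1(t')+v_2(t'-\ell)\|^2\le\Delta/\ell$. So for $f=v_1(t)$ we have $\|u_j\|^2\le C\ell\Delta$ on the whole interval.

On the preceding interval of length $\ell$ we use $u_{\bar\jmath}(t'-\ell)=o_j(t')\Phi-u_j(t')$. This gives $Q_f(t)\le C\ell^2\Delta$. By (C5), $\|f-f_t\|^2\le C\ell\Delta$, and therefore

$$
D(t)\le C\ell^2\Delta,\qquad\sup_{[t,t+2\ell]}\|v_j-\eta_jf_t\|^2\le C\ell\Delta .\tag{C7}
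$$

For $\ell<1$ the same argument works with constants depending on $\ell$.

### 5. Final relaxation

Return to the vector in (C4), and take $f=f_t$ in (C6). Divide $[t,t+2\ell]$ into $\nu\ge2$ equal subintervals. On each, split $u_j$ into its initial value and a remainder.

For the initial value we use the second bound in (C1), together with (C7). For the remainder we use $\|\dot u_j\|\le\|o_j\Phi\|$ and the first bound in (C1). Summing over the subintervals gives

$$
\Big|\sum_j\int_t^{t+2\ell}\langle u_j,r_j\rangle\,dt'\Big|\le Cm\Big(\sqrt{\ell\nu}+\frac\ell\nu\Big)\Delta .
$$

With $\nu=\lceil\ell^{1/3}\rceil$ and $m=\ell^{-3/4}$, the right side is at most $C\ell^{-1/12}\Delta$. For large $\ell$, Eqs. (C6) and (C7) then give

$$
D(t+2\ell)\le D(t)-\tfrac12\Delta\le(1-c/\ell^2)\,D(t).
$$

At the start of this stage $D\le Q_0\le e\le256/\ell$, by (A1). Thus $D\to0$ along the sequence of double intervals.

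Group these intervals into blocks of $\lceil\ell^2\rceil$. The loss in block $i$ is at most $Ce^{-ci}/\ell$. Cauchy–Schwarz within each block gives $\sum\sqrt\Delta\le C\sqrt\ell$ over *all* future times. By (C2), the total remaining change of $\mathcal A\Phi$ is at most $C\ell^{-1/4}$.

Choose $W$, and then $\ell_0$, so that $\|\Phi-\Psi'\|\le\varepsilon$ and $\|(\mathcal A-\alpha)\Phi\|\le2\varepsilon$ at all these times. Equation (C5) with $f=\alpha\Phi/[2(1+\ell)]$ gives the first bound in Eq. (15). The second follows from $\langle q_j\rangle\le\|v_j\|^2\le2D+2\|f_t\|^2$. This proves Proposition 3. ∎

## Appendix D: Stationary states

Fix $n$ and $\ell$, and consider the interior operator

$$
\mathcal D=(s_1+s_2)^\dagger(s_1+s_2)+\sum_j\int_{t-\ell}^t\big[x_j(t')-s_j(t)\big]^\dagger\big[x_j(t')-s_j(t)\big]dt' .
$$

On a vector in its kernel, $x_j(t')$ acts as $s_j$. Such a vector is determined by its photon-free component, which must be annihilated by $s_1+s_2$. The kernel is therefore spanned by the states (6).

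For these states, constant $v_j$ with $o_j\Phi=0$ solve the linear delay equation (A2), whose solution is unique. Nothing is emitted and $\langle\mathcal D\rangle$ remains zero. Since each excitation sector contains at most one kernel state, $|D_M\rangle$ is stationary.

On the spatially nonuniform modes of the segment, $\mathcal D$ equals $h$ times their photon number. The rest of $\mathcal D$ acts on the spins and two uniform modes, and is a finite matrix in each excitation sector. Hence $\mathcal D$ has a gap above its kernel on the sectors with at most $2n$ excitations.

The total emitted energy is finite, so $\Delta([t,t+2\ell])\to0$. Equation (C7) gives $D(t)\to0$, and the triangle inequality gives $\langle\mathcal D\rangle\le C_\ell D(t)\to0$. The weight outside the kernel therefore vanishes. The interior state is block diagonal in excitation number, because the total number is fixed, and the block weights converge to $P_M$. This proves Proposition 1. ∎
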